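\documentclass{amsproc}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmax}{\R_{\max}}
\newcommand{\PT}{{\rm (T)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{A short proof of the discrete max-plus cyclicity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the cyclicity theorem of Akian,
Gaubert and Walsh for infinite max-plus matrices, including its explicit
formula and its bound on the period. After a diagonal scaling, a path whose
weight exceeds a given level has a bounded number of arcs of nonzero weight.
This count gives the turnpike theorem at once, and the cyclicity theorem
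follows by inserting circuits into a single path.
\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a set, possibly infinite, and attach a reward
$A_{kl}\in\R\cup\{-\infty\}$ to each move from $k\in S$ to $l\in S$.
We are interested in the behavior, for large $n$, of the best reward that can
be collected in $n$ moves between two given points:
\[
A^n_{ij}:=\sup\{A_{i_0i_1}+\cdots+A_{i_{n-1}i_n}\mid i_0=i,\ i_n=j\}\enspace.
\]
These numbers are the entries of the $n$th power of $A$ over the
\emph{max-plus semiring} $\rmax:=\R\cup\{-\infty\}$, in which the sum is
$\max$ and the product is $+$. Below, products and powers of matrices are
taken in this semiring, while operations on scalars have their ordinary
meaning.

For a finite irreducible matrix, Cohen, Dubois, Quadrat and Viot~\cite{CDQV}
proved that the powers are ultimately periodic, up to a linear drift.
Textbook accounts are in~\cite{BCOQ,HOW,But}. Sergeev and Schneider~\cite{SS}
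studied the periodic regime by means of paths through the critical graph.
The time needed to reach this regime was estimated by Hartmann and
Arguelles~\cite{HA}, by Charron-Bost, F\"ugger and Nowak~\cite{CFN}, and by
Merlet, Nowak and Sergeev~\cite{MNS}, among others.

Akian, Gaubert and Walsh~\cite[Th.~7.4]{AGW} extended the theorem to infinite
matrices that satisfy a tightness condition, Property~\PT. Theirs is the only
proof of this extension that we know. It first confines the optimal paths to a
finite set, using the cyclic structure of the graph of $A$ and an attainment
result proved by decomposing paths into elementary pieces. It then estimates
the powers of a non-critical submatrix, and builds long paths in the critical
graph of a power of $A$. A turnpike theorem is deduced afterwards, by a further
decomposition. The arguments of~\cite{CFN,MNS} for finite matrices likewise
have one part that discards the non-critical paths and another that shortens
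and then lengthens the remaining ones.

In this paper, we prove the cyclicity theorem of~\cite{AGW} in full, by a
shorter route. Once all the entries have been made nonpositive, one count
(Lemma~\ref{lem-count}) shows both that the suprema we need are attained and
that long good paths meet the critical graph. A direct lower bound
(Lemma~\ref{lem-floor}) takes the place of the cyclic structure of the graph.
The proof uses no decomposition into elementary circuits, no submatrix
estimate and no shortening of paths. Nor does it use the finite dimensional
theorem, which it contains.

Several ingredients are borrowed. The scaling goes back to Fiedler and
Pt\'ak~\cite{FP}, and was applied to matrix powers in~\cite{HA,SS}. Counting
the steps that lose value is the classical method of turnpike theory,
see~\cite{Rad} and~\cite[Section~2.4]{KM}. The finite set $J$ and the period
attached to it come from~\cite{AGW}. The device of cutting a path inside an
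inserted critical circuit appears in~\cite[Lemma~7.12]{AGW} and in~\cite{SS},
and maximizing over all large lengths in a residue class is the idea behind
the ``realizers'' of~\cite{CFN}. Our contribution is to show that, with the
two lemmas just mentioned, these ideas suffice.

Section~\ref{sec-graph} contains the definitions and two standard facts, with
their proofs. The cyclicity and turnpike theorems are stated and proved in
Section~\ref{sec-cyc}.

\section{Graphs, tightness and scaling}\label{sec-graph}

The graph $G(A)$ of $A\in\rmax^{S\times S}$ has node set $S$, and an arc
$(k,l)$ of weight $A_{kl}$ whenever $A_{kl}\neq-\infty$. The matrix is
\emph{irreducible} if this graph is strongly connected. A \emph{path}
$p=(i_0,\ldots,i_n)$ may repeat nodes and arcs, and we say that it
\emph{visits} $i_t$ at \emph{time} $t$. Its length is $|p|:=n$, and its weight
$|p|_A$ is the sum of the weights of its arcs. A \emph{circuit} is a path of
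positive length whose ends coincide. We set $A^*:=\sup_{n\geq0}A^n$, so that
$A^*_{ij}$ is the supremum of the weights of all paths from $i$ to $j$.

The \emph{maximal circuit mean} $\rho(A)$ is the supremum of $|c|_A/|c|$ over
all circuits $c$. As in~\cite{AGW}, we suppose that it is a real number, and
we put $\tilde A_{kl}:=A_{kl}-\rho(A)$. A circuit attaining this supremum is
\emph{critical}. The union of the critical circuits is the \emph{critical
graph} $G^c(A)$, and its nodes form the set $N^c(A)$ of \emph{critical nodes}.
For $k\in N^c(A)$, let $\sigma(k)$ be the gcd of the lengths of the circuits
in the strongly connected component of $k$ in $G^c(A)$. The \emph{cyclicity}
$\sigma(A)$ is the lcm of all the $\sigma(k)$. It may be infinite.

\begin{definition}[{Property \PT, \cite[Section~4]{AGW}}]
The matrix $A$ has \emph{Property~\PT} if no entry of $A^*$ is $+\infty$ and
the set
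\begin{equation}\label{e-J}
J:=\{k\in S\mid A^*_{ik}+A^*_{kj}\geq\beta\}
\end{equation}
is finite for all $i,j\in S$ and $\beta\in\R$.
\end{definition}

We call $A$ \emph{scaled} if $\rho(A)=0$ and all its entries are at most $0$.
In that case, a circuit is critical exactly when all its arcs have weight $0$.
In particular, every circuit of $G^c(A)$ has weight $0$.

\begin{lemma}[Scaling]\label{lem-scale}
If $A$ is irreducible, then there is $u\in\R^S$ such that the matrix
$B_{kl}:=\tilde A_{kl}+u_l-u_k$ is scaled.
\end{lemma}
\begin{proof}
Fix $o\in S$ and let $u_k:=\tilde A^*_{ko}$. There is a path from $k$ to $o$,
so $u_k>-\infty$. There is also a path $p$ from $o$ to $k$, and no circuit has
positive weight for $\tilde A$, so $u_k\leq-|p|_{\tilde A}<+\infty$. Placing
the arc $(k,l)$ in front of the paths from $l$ to $o$ gives
$\tilde A_{kl}+u_l\leq u_k$, that is, $B_{kl}\leq0$. Circuits have the same
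weight for $B$ as for $\tilde A$, so $\rho(B)=0$.
\end{proof}

\begin{lemma}\label{lem-lengths}
If $k$ is critical, then every large enough multiple of $\sigma(k)$ is the
length of a circuit of $G^c(A)$ through $k$.
\end{lemma}
\begin{proof}
Write $g:=\sigma(k)$. The lengths of these circuits form a set
$\Lambda\subset g\Z$ closed under addition, so $\Lambda-\Lambda$ is a subgroup
of $g\Z$. Any circuit $c$ in the component of $k$ can be inserted into some
circuit of $G^c(A)$ through $k$, so $|c|\in\Lambda-\Lambda$. Hence
$\Lambda-\Lambda=g\Z$, and $a,a+g\in\Lambda$ for some $a$. Dividing by $a$, we
can write any multiple of $g$ that is at least $a^2$ as $xa+yg$ with
$0\leq y<a\leq x$. It then equals $(x-y)a+y(a+g)\in\Lambda$.
\end{proof}

\section{Cyclicity and turnpike theorems}\label{sec-cyc}

The following statements are Theorems~7.4 and~7.5 of~\cite{AGW}.

\begin{theorem}[Cyclicity theorem]\label{th-cyc}
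Let $A$ be an irreducible matrix with at least one critical node, such that
$\tilde A$ has Property~\PT. For each pair $i,j\in S$, there are integers
$\sigma=\sigma_{ij}\geq1$ and $n_{ij}\geq 0$ such that, for all
$n\geq n_{ij}$,
\begin{equation}\label{e-period}
A^{n+\sigma}_{ij}=\sigma\rho(A)+A^n_{ij}
\end{equation}
and
\begin{equation}\label{e-formula}
\tilde A^n_{ij}=\sup_{k\in N^c(A)}
\Bigl[\bigl(\tilde A^q(\tilde A^\sigma)^*\bigr)_{ik}
+\bigl(\tilde A^{q'}(\tilde A^\sigma)^*\bigr)_{kj}\Bigr]
\end{equation}
for all $q,q'\in\{0,\ldots,\sigma-1\}$ with $q+q'\equiv n\pmod\sigma$.
If $\sigma(A)$ is finite, then $\sigma$ can be taken to be a divisor of
$\sigma(A)$.
\end{theorem}

\begin{theorem}[Turnpike theorem]\label{th-turnpike}
Let $A$ be as in Theorem~\ref{th-cyc}, and let $i,j\in S$. There is an integer
$m_{ij}$ such that every path $p$ from $i$ to $j$ with $|p|_A=A^{|p|}_{ij}$
makes at most $m_{ij}$ visits to non-critical nodes.
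\end{theorem}

Passing from $\tilde A$ to the matrix $B$ of Lemma~\ref{lem-scale} adds
$u_j-u_i$ to the weight of every path from $i$ to $j$. It therefore preserves
the critical graph, Property~\PT\ and the optimal paths of each length, and it
adds $u_j-u_i$ to both sides of~\eqref{e-formula}. Also, \eqref{e-period} just
says that $\tilde A^{n+\sigma}_{ij}=\tilde A^n_{ij}$. So we may suppose that
$A$ is scaled, and then $\tilde A=A$.

In the two lemmas below, $A$ is a scaled matrix satisfying the hypotheses of
Theorem~\ref{th-cyc}, and $i,j\in S$ are fixed.

\begin{lemma}\label{lem-floor}
There is $\beta\in\R$ such that, for every $n$, either $A^n_{ij}=-\infty$ or
$A^n_{ij}>\beta$.
\end{lemma}
\begin{proof}
Take a critical circuit $c$, of length $\ell$, and a circuit $d$ from $i$ to
$i$ that meets $c$. Go $\ell$ times around $d$, inserting $m\geq0$ copies of
$c$ on the way. This gives a circuit from $i$ to $i$ of length $\ell(|d|+m)$
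and weight $\ell|d|_A$. Hence
\[
A^{n+\ell(|d|+m)}_{ij}\geq\ell|d|_A+A^n_{ij}\qquad\text{for all }n,m\geq0\enspace.
\]
So, in each of the $\ell$ residue classes of $n$ modulo $\ell$, the finite
terms $A^n_{ij}$ are bounded below.
\end{proof}

\begin{lemma}\label{lem-count}
Let $\beta\in\R$, and consider the paths from $i$ to $j$ of weight at least
$\beta$. They stay in the finite set $J$ of~\eqref{e-J}, and
\begin{itemize}
\item[(a)] their weights take only finitely many values;
\item[(b)] there is an integer $N\geq 1$ such that each of them makes at most
$N$ visits to non-critical nodes.
\end{itemize}
\end{lemma}
\begin{proof}
A path from $i$ to $j$ that visits $k$ has weight at most
$A^*_{ik}+A^*_{kj}$, so our paths stay in $J$. There are finitely many arcs
between nodes of $J$. Choose $\varepsilon>0$ such that each has weight either
$0$ or at most $-\varepsilon$. Then each of our paths uses arcs of nonzero
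weight at most $M:=\lfloor|\beta|/\varepsilon\rfloor$ times.

Its weight is thus a sum of at most $M$ numbers from a fixed finite set, which
proves~(a). Between two visits to the same non-critical node, the path must
use an arc of nonzero weight, since a circuit of weight $0$ is critical. So it
visits each such node at most $M+1$ times, and any $N\geq(M+1)|J|$
satisfies~(b).
\end{proof}

Fix $\beta$ as in Lemma~\ref{lem-floor}, and let $J$ and $N$ be given by
Lemma~\ref{lem-count} for this $\beta$.

\begin{proof}[Proof of Theorem~\ref{th-turnpike}]
Such a path has weight greater than $\beta$, so we can take $m_{ij}:=N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-cyc}]
Let $\sigma$ be the lcm of the $\sigma(k)$ over the finitely many critical
nodes $k\in J$. It divides $\sigma(A)$ when the latter is finite. Congruences
are now taken modulo $\sigma$. Fix $q,q'\in\{0,\ldots,\sigma-1\}$, put
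$r:=q+q'$, and let
\[
L:=\sup\{A^n_{ij}\mid n\geq N,\ n\equiv r\}\enspace.
\]
Let $P$ be the right-hand side of~\eqref{e-formula}. Expanding the products,
we see that $P$ is the supremum of the weights of the paths from $i$ to $j$
that have length $\equiv r$ and visit a critical node at some time $\equiv q$.
We claim that
\[
A^n_{ij}=L=P\qquad\text{for all large enough }n\equiv r\enspace.
\]
This gives~\eqref{e-period} and~\eqref{e-formula}, as there are only finitely
many pairs $(q,q')$.

Into any path counted in $P$, we can insert $N\sigma$ copies of a critical
circuit. The weight is unchanged, and the length is then at least $N$ and
still $\equiv r$. Hence $P\leq L$. If $L=-\infty$, the claim follows.

Otherwise $L>\beta$, by Lemma~\ref{lem-floor}. By Lemma~\ref{lem-count}(a),
$L$ is the weight of some path $p$ from $i$ to $j$ with $|p|\geq N$ and
$|p|\equiv r$. This path makes $|p|+1>N$ visits, so by
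Lemma~\ref{lem-count}(b) it visits a critical node $k\in J$. For every large
enough $m$, Lemma~\ref{lem-lengths} provides a circuit of $G^c(A)$ through $k$
of length $m\sigma$. Inserting it into $p$, we get a path $p_m$ from $i$ to
$j$ of weight $L$ and length $|p|+m\sigma$. Therefore $A^n_{ij}=L$ for all
large $n\equiv r$. Finally, $p_m$ visits critical nodes at $\sigma$
consecutive times, one of which is $\equiv q$. So $p_m$ is counted in $P$, and
$L\leq P$.
\end{proof}

\begin{remark}
When $S$ is finite, Property~\PT\ for $\tilde A$ and the existence of a
critical node hold for every irreducible matrix whose graph has a circuit.
Taking the largest of the $n_{ij}$, we recover the theorem of~\cite{CDQV},
with period $\sigma(A)$.
\end{remark}

\begin{remark}
Like the proof in~\cite{AGW}, this one yields an estimate of $n_{ij}$. Choose
the path $p$ above as short as possible. Then $|p|<N+\sigma|J|$. Indeed,
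otherwise $p$ would visit the same node at two of the times
$N,N+\sigma,\ldots,N+|J|\sigma$, and deleting the part between them would not
lower its weight. So we can take $n_{ij}=N+\sigma|J|+F$, where $F$ is a
threshold in Lemma~\ref{lem-lengths} common to the critical nodes of $J$. We
make no attempt to match the finer bounds of~\cite{HA,CFN,MNS} for finite
matrices.
\end{remark}

The last example shows that the period must be allowed to depend on $i$
and~$j$. This is why the level $\beta$ is chosen before $\sigma$.

\begin{example}
Take disjoint elementary circuits $C_1,C_2,\ldots$, where $C_m$ has $m$ arcs,
all of weight $0$. Choose a node $k_m$ on $C_m$, and join $k_m$ and $k_{m+1}$
by arcs of weight $-1$ in both directions. The resulting matrix is irreducible
and scaled, and all its nodes are critical. It has Property~\PT, since
$A^*_{kl}=-|m-m'|$ for $k\in C_m$ and $l\in C_{m'}$. Now $A^n_{k_mk_m}=0$ if
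and only if $m$ divides $n$. Hence $\sigma_{k_mk_m}$ has to be a multiple
of~$m$.
\end{example}

\end{document}
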